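\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\wn}{Wind}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\EE{\mathbb E}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\F{\mathscr F}
\def\H{\mathcal H}
\def\M{\mathcal M}
\def\NN{\mathcal N}
\def\T{\mathcal T}
\def\X{\mathcal X}
\def\hh{\mathfrak h}
\def\kk{\mathfrak k}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\s{{\rm s}}

\begin{document}

\title{Levinson's theorem and asymptotic completeness\\
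for almost periodic and random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider discrete Schr\"odinger operators with a bounded stationary potential
(periodic, almost periodic or random) of arbitrary strength, carried by the boundary
of a half-space or by a sublattice. The scattering matrix is shown to be unitary, and
its winding number per unit area is shown to be minus the density of surface states.
This index theorem holds for every potential in codimension at least $5$. In the
half-space and in codimensions $3$ and $4$ it holds under a threshold condition, which
is satisfied for almost every value of the mean of the potential. For random potentials
we also prove that the wave operators are complete in the bulk band, in every dimension
and at every disorder.
\end{abstract}

\section{Introduction}

Levinson's theorem counts the bound states of a quantum system by means of its
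scattering matrix. In the form proposed by Kellendonk and Richard \cite{KR} it is an
index theorem: the wave operator is an isometry, the bound states span its cokernel,
and its index is a winding number. We refer to \cite{R} for a review and to
\cite{AR,ACLR} for recent developments. If the cokernel has infinite dimension, this
dimension has to be replaced by a density. Inoue and Richard \cite{IR} did so for a
solvable model on the half-line, using a trace per period or an almost periodic mean.
Their index theorems rest on a closed formula for the wave operator, and one would like
to have such theorems for systems which cannot be solved.

Surfaces provide the natural class of systems with a density of bound states.
A potential carried by the boundary of a half-space can bind infinitely many states.
These \emph{surface states} may travel along the boundary, and their energies may lie
inside the band of the bulk \cite{DS}. Two questions then arise.

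The first is whether their number per unit area is given by the winding number of the
scattering matrix. Schulz-Baldes \cite{SB} put forward this identity and proved it for
weak potentials. For a periodic potential on the boundary of a half-plane the Floquet
fibres have finitely many channels, and they have been analysed in \cite{NRT,APRR}.

The second question is whether a \emph{random} surface can carry any such state inside
the bulk band. Jak\v si\'c and Last proved that the spectrum is almost surely absolutely
continuous there \cite{JL1}, but this does not exclude waves guided by the surface.
They excluded these in \cite{JL2} for the two-dimensional half-space at small or large
disorder, by using the Aizenman--Molchanov theory of localization. To our knowledge,
higher dimensions and intermediate disorder have remained open.

The present paper addresses both questions with no assumption on the strength of the
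potential or on the dimension of the surface. The usual tools are not available here.
Every energy in the band can be a threshold for some channel, there is no limiting
absorption principle in norm, and we have no $C^*$-algebra with a computable quotient
in which to place the wave operator. We work instead in the finite von Neumann algebra
of covariant operators on the surface, whose trace $\tau$ is the trace per unit area.

Let us describe the results. The model is introduced in Section \ref{sec_model}. The
potential is any bounded stationary function on $\Z^d$, and the transverse lattice is
$\N$ (the half-space) or $\Z^c$ (codimension $c$). In Section \ref{sec_I} we show that
the wave operators $W_\pm$ have the same range, so that the scattering matrix
$S(\lambda)$ is unitary, see Theorem \ref{thm_unitary}. The surface states are then
unambiguously described by the projection $P_\s:=1-W_\pm W_\pm^*$.

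Section \ref{sec_II} contains the index theorem. If $\T$ denotes the trace per unit area
for operators on the whole lattice, then Theorem \ref{thm_Lev} states that $S$ has an
integrable derivative in the trace norm of $\tau$ and that
\begin{equation}\label{eq_intro}
\frac1{2\pi i}\int_\R\tau\big(S(\lambda)^*S'(\lambda)\big)\,\d\lambda
=\T\big([W_-,W_-^*]\big)=-\T(P_\s).
\end{equation}
All surface states are counted, whatever their energy and their spectral type. For
$c\geq5$ there is no hypothesis. In the half-space and for $c=3,4$ a condition is needed
to exclude a positive density of half-bound states. We show that, for every $V$, it holds
for $V+t$ for almost every $t\in\R$. We also obtain an energy-resolved form of
\eqref{eq_intro}. It shows that the surface density of states of \cite{EKSS}, known to be
the distributional derivative of a function \cite{KS}, is a finite signed measure.

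In Section \ref{sec_random} we turn to random potentials. Theorem \ref{thm_complete}
states that the wave operators are complete in the bulk band as soon as the potential at
one site is not determined by its values at the other sites. Bernoulli potentials are
included. If the conditional law at one site has a density, there is no surface state at
all in the band. No localization estimate is used. The proof rests on an inequality,
Proposition \ref{prop_resample}, which expresses that a wave living on a random surface
must radiate into the open channels.

Let us finally say what is not proved. We do not know whether the threshold condition
holds for \emph{every} non-constant random potential. For Bernoulli potentials we do not
exclude singular spectrum in the band. The index theorem is not established for $c=1,2$,
where the free operator has threshold resonances itself. Also, the potential occupies a
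single layer and the free operator is the discrete Laplacian, whereas \cite{SB} allows
more general band functions.

\section{The model}\label{sec_model}

Let $d\geq1$, let $\hh:=\ell^2(\Z^d)$ with its canonical basis $(\delta_n)$, and let $h$
be the adjacency operator of $\Z^d$. We write $A_{nk}:=\langle\delta_n,A\delta_k\rangle$.
Let $\kk$ be $\ell^2(\N)$ or $\ell^2(\Z^c)$ with $c\geq1$, let $h_\perp$ be the
corresponding adjacency operator, and let $\delta\in\kk$ be the basis vector at the
endpoint of $\N$ or at the origin of $\Z^c$. The spectrum of $h_\perp$ is $[-b,b]$, with
$b=2$ or $b=2c$ respectively.

Let $(T_n)_{n\in\Z^d}$ be a measure preserving action on a standard probability space
$\Omega$, with expectation $\EE$. A \emph{stationary potential} is a family
$V_\omega(n)=v(T_n\omega)$ with $v$ real and $|v|\leq M$ for some $M>0$. This covers
periodic, almost periodic and independent identically distributed potentials. The variable
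$\omega$ will be omitted. On $\H:=\hh\otimes\kk$ we set
\[
H_0:=h\otimes1+1\otimes h_\perp,\qquad H:=H_0+\iota V\iota^*,\qquad
\iota u:=u\otimes\delta .
\]
The spectrum of $H_0$ is the \emph{bulk band} $\B:=[-2d-b,2d+b]$.

The transverse direction enters only through the functions
\[
m(z):=\langle\delta,(h_\perp-z)^{-1}\delta\rangle=\int\frac{\rho(y)}{y-z}\,\d y,
\qquad f(z):=-\frac1{m(z)},\qquad \im z>0 .
\]
Let $\X:=\{-b,-b+4,\dots,b\}$ be the set of thresholds of $h_\perp$, and let
$r(x):=\min\{1,\dist(x,\X)\}$. We shall use the following standard properties.
\begin{enumerate}
\item[(F1)] The function $f$ extends continuously to $\im z\geq0$, and
$\im f(z)\geq\im z$. On $\R$ the function $\Gamma:=\im f=\pi\rho|f|^2$ vanishes outside
$(-b,b)$ and is positive on $(-b,b)\setminus\X$. We set $Z:=\Gamma^{1/2}$ and
$\e^{i\theta}:=f/|f|$ with $\theta\in[0,\pi]$.
\item[(F2)] In the half-space and for $c\geq3$, the function $m$ also extends continuously
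to $\im z\geq0$, and $f'$ does so away from $\X$. One has
\[
|f'(x+i\eta)|\leq Cr(x)^{-1/2},\qquad |Z'(x)|\leq Cr(x)^{-3/4},
\]
and on $(-b,b)$ the function $\Gamma$ is comparable to a positive power of $b-|x|$.
\item[(F3)] For $c\geq5$, $f'$ is bounded and continuous on $\im z\geq0$, and
$|Z'|\leq Cr^{-1/4}$.
\end{enumerate}
In the half-space these follow from $f(z)=\frac12(z+\sqrt{z^2-4})$. In codimension $c$ one
has $m(z)=i\int_0^\infty\e^{izt}J_0(2t)^c\,\d t$, and for large $t$ the function
$J_0(2t)^c$ is a linear combination of the functions $t^{-c/2}\e^{ixt}$, $x\in\X$, up to
$O(t^{-c/2-1})$. This gives the assertions on $m$ and $f$, with $|m|\to\infty$ at $\X$ if
$c\leq2$. The density $\rho$ is a convolution of $c$ arcsine densities, and by the Morse
lemma it is $(b-|x|)^{c/2-1}$ times a positive smooth function near $\pm b$. This gives
the assertions on $\Gamma$ and $Z$.

Only the cyclic subspace of $\delta$ for $h_\perp$ is affected by the potential. We
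therefore replace $\kk$ by this subspace, and identify it with $L^2\big((-b,b)\big)$ in
such a way that $h_\perp$ is the multiplication by the variable and $\delta=\rho^{1/2}$.
Then $\Ran\iota$ is cyclic for $H_0$, hence also for $H$. For a function $\phi$ we use
throughout the notation
\[
\phi_z:=\phi(z-h).
\]
If $p$ is the momentum along the surface, the formula
$(\F\psi)(\lambda,p):=\hat\psi\big(\lambda-h(p),p\big)$ defines an isometry
$\F:\H\to L^2(\R;\hh)$ which turns $H_0$ into the multiplication by $\lambda$. Its range
consists of the functions with values in the \emph{open channels}
$1_{(-b,b)}(\lambda-h)\hh$, and $(\F\iota u)(\lambda)=\rho_\lambda^{1/2}u$.

The wave operators
$W_\pm:=\text{s-}\lim_{t\to\pm\infty}\e^{itH}\e^{-itH_0}$ exist for every bounded $V$, see
\cite{CS,JL1}. Indeed, Cook's method applies to the vectors $u\otimes g$ with
$g\rho^{1/2}$ smooth and compactly supported in $(-b,b)\setminus\X$.

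We now introduce the algebras. Let $\M$ be the von Neumann algebra of essentially bounded
measurable families $(A_\omega)$ of operators on $\hh$ which are covariant, that is
$(A_{T_j\omega})_{nk}=(A_\omega)_{n+j,k+j}$. It contains $h$ and $V$, and
$\tau(A):=\EE A_{00}$ is a faithful normal tracial state. The operators $H$ and $W_\pm$
belong to $\NN:=\M\,\overline\otimes\,\mathscr B(\kk)$, which carries the semifinite trace
$\T:=\tau\otimes\Tr$.

Let us recall some facts from non-commutative integration \cite{N,FaK}. The closed densely
defined operators affiliated with $\M$ form a $*$-algebra $\widetilde\M$, in which every
injective element is invertible. One says that $A_j\to A$ \emph{in measure} if
$\tau\big(1_{(\varepsilon,\infty)}(|A_j-A|)\big)\to0$ for all $\varepsilon>0$, and the
algebraic operations are continuous for this topology. The spaces
$L^p(\M)\subset\widetilde\M$ with the norms $\|A\|_p=\tau(|A|^p)^{1/p}$ satisfy H\"older's
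inequality, and $A\mapsto A\delta_0$ identifies $L^2(\M)$ with $L^2(\Omega;\hh)$. Finally,
Vitali's theorem holds:
\begin{enumerate}
\item[(V)] A family which is bounded in $L^2$ and converges in measure converges in $L^1$
and weakly in $L^2$, to the same limit.
\end{enumerate}
We apply (V) to $\M$ and to $L^\infty(\B)\,\overline\otimes\,\M$. We shall also use that if
$B$ is bounded and $\im B\geq\eta>0$, then $\im(t-B)^{-1}\geq0$ for real $t$ and, by contour
integration,
\begin{equation}\label{eq_average}
\int_\R\im(t-B)^{-1}\,\d t=\pi .
\end{equation}

\section{The stationary case (I)}\label{sec_I}

In this section $V$ is any stationary potential and all geometries are allowed. For
$\im z>0$ the resolvent identity gives
\begin{equation}\label{eq_G}
G(z):=\iota^*(H-z)^{-1}\iota=(V-f_z)^{-1},\qquad
\im G=G^*(\im f_z)G=G(\im f_z)G^* .
\end{equation}
These operators need not remain bounded as $z$ approaches the real axis, but they have
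boundary values in $\widetilde\M$. Dissipative operators in finite von Neumann algebras,
and their determinants, were studied in a related context in \cite{KMS}.

\begin{lemma}\label{lem_bv}
For almost every $\lambda\in\R$ the operator $V-f_\lambda$ is injective. Its inverse
$G(\lambda)\in\widetilde\M$ is the limit in measure of $G(\lambda+i\eta)$ as
$\eta\searrow0$.
\end{lemma}

\begin{proof}
Set $B(z):=f_z-V$, which is norm continuous on $\im z\geq0$. For $\im z>0$ one has
$\im\log B(z)=\int_{-\infty}^0\im(t-B(z))^{-1}\d t\geq0$. Hence $\tau(\log B(z))$ is a
Herglotz function, and it has a finite boundary value at almost every $\lambda$. Its real
part is $\tau(\log|B(z)|)$, by the identity $\tau(\log|\e^A|)=\re\tau(A)$ of \cite{FuK}.
The function
$\tau(\log|B|)=\inf_{\varepsilon>0}\frac12\tau\big(\log(B^*B+\varepsilon)\big)$ is upper
semicontinuous in norm. Thus $\tau(\log|B(\lambda)|)>-\infty$ at such a point, and
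$B(\lambda)$ is injective.

If $\|B(\lambda+i\eta)-B(\lambda)\|\leq\varepsilon$, then
\[
\tau\big(1_{[0,\varepsilon]}(|B(\lambda+i\eta)|)\big)
\leq\tau\big(1_{[0,2\varepsilon]}(|B(\lambda)|)\big),
\]
and the right-hand side tends to $0$ with $\varepsilon$. So $G(\lambda+i\eta)$ remains
bounded in measure, and
$G(\lambda+i\eta)-G(\lambda)=G(\lambda+i\eta)(f_{\lambda+i\eta}-f_\lambda)G(\lambda)$ tends
to $0$ in measure.
\end{proof}

When no confusion is possible we write $G,Z,\Gamma,\dots$ for
$G(\lambda),Z_\lambda,\Gamma_\lambda,\dots$ In $\widetilde\M$ one has
\begin{equation}\label{eq_Ward}
G-G^*=2i\,G^*\Gamma G=2i\,G\,\Gamma G^* .
\end{equation}
Let us define
\begin{equation}\label{eq_S}
U(\lambda):=1+2i\,Z_\lambda G(\lambda)Z_\lambda,\qquad
S(\lambda):=\e^{i\theta_\lambda}\,U(\lambda)\,\e^{i\theta_\lambda}.
\end{equation}
It follows directly from \eqref{eq_Ward} that
\begin{equation}\label{eq_U}
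U^*U=UU^*=1,\qquad UZG^*=ZG,\qquad G^*ZU=GZ .
\end{equation}
In particular, $S(\lambda)$ is a unitary element of $\M$. It is the identity on the closed
channels, since $Z=0$ and $\e^{2i\theta}=1$ there, and $S(\lambda)=1$ for
$\lambda\notin\B$.

\begin{theorem}\label{thm_unitary}
For every stationary potential one has $\Ran W_+=\Ran W_-$ almost surely, and
$\F W_+^*W_-=S(\cdot)\F$. Moreover, the following equalities hold in
$L^2\big(\R;L^2(\M)\big)$:
\begin{equation}\label{eq_stat}
\F W_+^*\iota=-\pi^{-1/2}\e^{i\theta}ZG,\qquad
\F W_-^*\iota=-\pi^{-1/2}\e^{-i\theta}ZG^* .
\end{equation}
\end{theorem}

\begin{proof}
The contractions
\[
A_\eta:=\eta\int_0^\infty\e^{-\eta t}\e^{itH_0}\e^{-itH}\,\d t
=1-i\int_0^\infty\e^{-\eta t}\e^{itH_0}\iota V\iota^*\e^{-itH}\,\d t
\]
converge weakly to $W_+^*$ as $\eta\searrow0$, and
\[
(\F A_\eta\iota)(\lambda)=\rho_\lambda^{1/2}\big(1-VG(\lambda+i\eta)\big).
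\]
Thus these functions are bounded in $L^2\big(\B;L^2(\M)\big)$ and converge weakly to
$\F W_+^*\iota$. By Lemma \ref{lem_bv} they converge in measure to
$\rho^{1/2}(1-VG)=-\rho^{1/2}fG$. The two limits agree by (V), and
$\rho^{1/2}f=\pi^{-1/2}\e^{i\theta}Z$. This proves the first equality in \eqref{eq_stat}.
The second one is obtained in the same way with $G(\lambda-i\eta)=G(\lambda+i\eta)^*$.

By \eqref{eq_U} and \eqref{eq_stat}, the operators $\F W_+^*$ and $S(\cdot)\F W_-^*$ agree
almost surely on $\iota\delta_0$, and then on every $\iota\delta_n$ by covariance. Both
intertwine $H$ with the multiplication by $\lambda$, and $\Ran\iota$ is cyclic for $H$.
They are therefore equal. Since $S(\lambda)$ is unitary, $W_+^*$ and $W_-^*$ have the same
kernel. Multiplying the equality by $W_-$ on the right gives the remaining assertion.
\end{proof}

We can now define the projection on the surface states,
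\[
P_\s:=1-W_+W_+^*=1-W_-W_-^*\in\NN .
\]
It commutes with $H$, and $[W_-,W_-^*]=-P_\s$.

\section{The stationary case (II)}\label{sec_II}

In this section we consider the half-space or a codimension $c\geq3$.

Let $\E:=L^2(\M)\otimes\kk=L^2(\Omega;\H)$. A covariant operator $Y:\hh\to\H$ is identified
with the vector $Y\delta_0\in\E$. The left multiplication by $H$ and the map
\[
LY:=HY-Yh
\]
are commuting bounded self-adjoint operators in $\E$. We denote by $\sigma$ and
$\sigma_\s$ their joint spectral measures for the vectors $\iota$ and $P_\s\iota$, in the
variables $(\lambda,x)$. Thus $\lambda$ is the total energy and $x$ is the energy left for
the transverse motion. Let $\nu$ and $\nu_\s$ be the marginals in $x$. Concretely, $\nu$ is
the probability measure with Fourier transform $\tau(\iota^*\e^{itH}\iota\,\e^{-ith})$.

For $\im z>0$ and a bounded Borel function $g$ one has
\begin{equation}\label{eq_sigma}
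\tau\big(g(h)G(z)\big)=\int\frac{g(\lambda-x)}{\lambda-z}\,\d\sigma(\lambda,x).
\end{equation}
With the Poisson kernel $p_\eta$ this gives, for any Borel function $\phi\geq0$,
\begin{equation}\label{eq_Poisson}
\int_\R\tau\big(\phi_\lambda\im G(\lambda+i\eta)\big)\,\d\lambda
=\pi\int p_\eta*\phi\ \d\nu .
\end{equation}
The maps $\F W_\pm^*$ turn $L$ into the right multiplication by $\lambda-h$. Hence
\eqref{eq_stat} gives, for any Borel function $\phi\geq0$ of two variables,
\begin{equation}\label{eq_scatt}
\int\phi\ \d(\sigma-\sigma_\s)
=\frac1\pi\int_\R\big\|Z_\lambda G(\lambda)\,\phi(\lambda,\lambda-h)^{1/2}\big\|_2^2\,\d\lambda ,
\end{equation}
and the same equality with $G(\lambda)^*$ in place of $G(\lambda)$.

We now state the threshold condition. For $c\geq5$ we set $q:=1$. In the other cases we set
$q:=r^{-\alpha}$ with $\alpha\in(\frac12,1)$. The potential $V$ is called \emph{regular} if
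\begin{equation}\label{eq_regular}
\int q\ \d\nu<\infty
\end{equation}
for some such $\alpha$, which is then fixed. Every potential is regular if $c\geq5$. In the
other cases regularity is generic:

\begin{lemma}\label{lem_generic}
For every stationary potential $V$, the potential $V+t$ is regular for almost every
$t\in\R$.
\end{lemma}

\begin{proof}
Let $\nu_t$ be the measure associated with $V+t$. By \eqref{eq_G} and \eqref{eq_average},
integrating \eqref{eq_Poisson} in $t$ yields
$\int\d t\int p_\eta*\phi\,\d\nu_t=\int\phi(x)\,\d x$. Fatou's lemma gives
$\int\d t\int\phi\,\d\nu_t\leq\int\phi(x)\,\d x$ for $0\leq\phi\in C_{\rm c}(\R)$. By
monotone convergence this extends to $\phi=q-1$, which is integrable.
\end{proof}

Let us collect some estimates. For $0\leq\beta<1$, the mean of $r^{-\beta}$ over an
interval is at most a constant times its value at any point of this interval. Together with
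(F2) and (F3) this gives, for $\eta>0$ and $|\varepsilon|\leq1$,
\begin{gather}
p_\eta*q\leq Cq,\qquad |f'(x+i\eta)|\leq Cq(x),\label{eq_est1}\\
|f(x+\varepsilon)-f(x)|\leq C|\varepsilon|\sqrt{q(x)q(x+\varepsilon)},\qquad
|Z(x+\varepsilon)-Z(x)|\leq|\varepsilon|\,q(x)^{1/2}a(x).\label{eq_est2}
\end{gather}
Here $a\in L^2(\R)$ is supported in $[-b-1,b+1]$, where it equals $Cr^{-1/4}$ if $c\geq5$ and
$Cr^{\alpha/2-3/4}$ otherwise. Moreover $\im f(x+i\eta)=\eta+p_\eta*\Gamma(x)$, and $\Gamma$
is at least a fixed multiple of $\Gamma(x)$ on an interval of length $b/2$ adjacent to $x$.
Therefore
\begin{equation}\label{eq_est3}
\Gamma(x)\leq C\im f(x+i\eta).
\end{equation}

The first step expresses the density of surface states in terms of $\sigma_\s$.

\begin{lemma}\label{lem_surface}
One has $\nu_\s\big((-b,b)\big)=0$. If $V$ is regular, then $\T(P_\s)<\infty$, and for any
bounded Borel function $\varphi$,
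\begin{equation}\label{eq_surface}
\T\big(\varphi(H)P_\s\big)=\int\varphi(\lambda)f'(x)\,\d\sigma_\s(\lambda,x).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq_G} the operator $K:=(\im f_z)^{1/2}G(z)(\im f_z)^{1/2}$ satisfies
$\im K=K^*K$, so that $\|K\|\leq1$. Let $0\leq\phi\in C_{\rm c}\big((-b,b)\big)$. By
\eqref{eq_est3} the operators $\phi_\lambda^{1/2}G(\lambda+i\eta)\phi_\lambda^{1/2}$ are
uniformly bounded. We can thus use (V) to let $\eta\searrow0$ in \eqref{eq_Poisson}. With
\eqref{eq_Ward} and \eqref{eq_scatt} we get
\[
\pi\int\phi\,\d\nu=\int_\R\|ZG\phi_\lambda^{1/2}\|_2^2\,\d\lambda
=\pi\int\phi\,\d(\nu-\nu_\s),
\]
which proves the first assertion.

Since $P_\s W_+=0$, the projection $P_\s$ is the strong limit of the uniformly bounded
operators
\[
X_\eta:=P_\s(1-A_\eta^*)
=-i\int_0^\infty\e^{-\eta t}\e^{itH}\,Y\iota^*\e^{-itH_0}\,\d t,\qquad Y:=P_\s\iota V\in\E .
\]
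We identify $L^2(\NN)$ with $L^2\big((-b,b);\E\big)$, the variable $y\in(-b,b)$ being that of
$h_\perp$ acting on the right. Carrying out the integral in $t$ gives
\[
X_\eta(y)=\rho(y)^{1/2}(L-y+i\eta)^{-1}Y,\qquad X_\eta\iota=-m(L+i\eta)Y .
\]
In the limit the second equality becomes $P_\s\iota=-m(L)Y$, that is $Y=f(L)P_\s\iota$. The
measure $\nu_\s$ is carried by $|x|\geq b$, where $f$ is real and
\[
f(x)^2\int\frac{\rho(y)}{(x-y)^2}\,\d y=f(x)^2m'(x)=f'(x).
\]
If $V$ is regular, this function is $\nu_\s$-integrable by \eqref{eq_est1}. By dominated
convergence $X_\eta$ then converges in $L^2(\NN)$. Its limit must be $P_\s$, which is thus
represented by $y\mapsto\rho(y)^{1/2}(L-y)^{-1}f(L)P_\s\iota$. The scalar product of this
function with its image under $\varphi(H)$ is \eqref{eq_surface}.
\end{proof}

The second step is the differentiability of the scattering matrix. We say that a function
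$A$ on $\R$ is \emph{of class $W^{1,1}$} if it agrees almost everywhere with a primitive of a
function $A'\in L^1\big(\R;L^1(\M)\big)$. The product rule holds for such functions if they
are bounded in operator norm.

\begin{proposition}\label{prop_diff}
If $V$ is regular, then $U$ and $S$ are of class $W^{1,1}$, and for almost every $\lambda$,
\begin{equation}\label{eq_delay}
\frac1{2i}\tau(U^*U')=\tau\big(ZG^*(\re f')GZ\big)+\re\tau(Z'GZ+ZGZ').
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq_scatt} and \eqref{eq_regular}, the functions
\[
B_1(\lambda):=q_\lambda^{1/2}G(\lambda)Z_\lambda,\qquad
B_2(\lambda):=Z_\lambda G(\lambda)q_\lambda^{1/2}
\]
belong to $L^2\big(\R;L^2(\M)\big)$. Let us set
\[
a^\varepsilon(x):=\frac{Z(x+\varepsilon)-Z(x)}{\varepsilon\,q(x)^{1/2}},\qquad
k^\varepsilon(x):=\frac{f(x+\varepsilon)-f(x)}{\varepsilon\sqrt{q(x)q(x+\varepsilon)}} .
\]
The identity
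$G(\lambda+\varepsilon)-G(\lambda)=G(\lambda)(f_{\lambda+\varepsilon}-f_\lambda)G(\lambda+\varepsilon)$
in $\widetilde\M$ leads to
\[
\frac{U(\lambda+\varepsilon)-U(\lambda)}{2i\varepsilon}
=a^{-\varepsilon}_{\lambda+\varepsilon}B_1(\lambda+\varepsilon)
+B_2(\lambda)\,k^\varepsilon_\lambda\,B_1(\lambda+\varepsilon)
+B_2(\lambda)\,a^\varepsilon_\lambda .
\]
We let $\varepsilon\to0$ and use \eqref{eq_est2}. First,
$a^{\pm\varepsilon}\to Z'q^{-1/2}$ in $L^2(\R)$, and $\phi\mapsto(\phi_\lambda)_\lambda$ is
an isometry from $L^2(\R)$ into $L^2\big(\R;L^2(\M)\big)$. Next, $k^\varepsilon\to f'/q$
boundedly and almost everywhere, so that the corresponding multiplication operators converge
strongly in $L^2\big(\R;L^2(\M)\big)$. Finally, translations are strongly continuous in this
space. By H\"older's inequality the difference quotients therefore converge in
$L^1\big(\R;L^1(\M)\big)$. Hence $U$ is of class $W^{1,1}$, with
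\[
U'=2i\big(Z'GZ+ZGf'GZ+ZGZ'\big),
\]
each of the three terms being integrable. Since $\theta'\in L^1(\R)$ by (F2), the function
$\e^{i\theta_\lambda}$ is of class $W^{1,1}$ as well, and so is $S$.

By \eqref{eq_U} one has $U^*ZG=ZG^*$ and $GZU^*=G^*Z$. Consequently
\[
\frac1{2i}\tau(U^*U')=\tau(Z'G^*Z)+\tau(ZG^*f'GZ)+\tau(ZG^*Z').
\]
The left-hand side is real because $U$ is unitary. Taking the real part gives
\eqref{eq_delay}.
\end{proof}

For a regular potential we can thus define the winding number per unit area
\[
\wn(S):=\frac1{2\pi i}\int_\R\tau\big(S(\lambda)^*S'(\lambda)\big)\,\d\lambda .
\]
The operator $-iS^*S'$ is the Eisenbud--Wigner time delay. The main result of this section
reads:

\begin{theorem}\label{thm_Lev}
Consider the half-space or a codimension $c\geq3$, and let $V$ be a regular stationary
potential, which is no restriction if $c\geq5$. Then $\T(P_\s)<\infty$ and
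\begin{equation}\label{eq_Lev}
\wn(S)=\T\big([W_-,W_-^*]\big)=-\T(P_\s).
\end{equation}
More generally, for any polynomial $\varphi$,
\begin{equation}\label{eq_local}
\T\big(\varphi(H)-\varphi(H_0)\big)=\T\big(\varphi(H)P_\s\big)
+\frac1{2\pi i}\int_\R\varphi(\lambda)\,\tau\big(S(\lambda)^*S'(\lambda)\big)\,\d\lambda .
\end{equation}
\end{theorem}

\begin{proof}
Fix $z$ with $\im z>0$. The Herglotz representation of $f$ and an integration by parts give
$f'(z)=1+\frac1\pi\int\frac{\Gamma'(y)}{y-z}\,\d y$. Thus, by \eqref{eq_sigma} and with the
abbreviation $e:=\lambda-x$,
\[
\tau\big(f'_zG(z)\big)=\int\frac{\d\sigma}{\lambda-z}
+\frac1\pi\iint\frac{\Gamma'(y)}{(y+e-z)(\lambda-z)}\,\d y\,\d\sigma .
\]
By dominated convergence we may insert in the last integral the factor
$\frac{(x-y)^2}{(x-y)^2+\eta^2}$ and take the limit $\eta\searrow0$. Since
$\lambda-(y+e)=x-y$, the integrand is then equal to
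\[
\Gamma'(y)\,\frac{x-y}{(x-y)^2+\eta^2}\Big(\frac1{y+e-z}-\frac1{\lambda-z}\Big).
\]
In the term containing $\frac1{\lambda-z}$ we integrate first in $y$. In the other term we
change the variable $y$ to $\mu:=y+e$ and use \eqref{eq_sigma} again. The result is
\begin{equation}\label{eq_sum}
\tau\big(f'_zG(z)\big)=\lim_{\eta\searrow0}\bigg[\int\frac{\re f'(x+i\eta)}{\lambda-z}\,\d\sigma
+\frac1\pi\int_\R\frac{\re\tau\big(\Gamma'_\mu G(\mu+i\eta)\big)}{\mu-z}\,\d\mu\bigg].
\end{equation}

The first integral converges to $\int(\lambda-z)^{-1}\re f'(x)\,\d\sigma$, by
\eqref{eq_est1} and \eqref{eq_regular}. For the second one, write
\[
\tau\big(\Gamma'_\mu G(\mu+i\eta)\big)
=\tau\big(Z'_\mu G(\mu+i\eta)Z_\mu\big)+\tau\big(Z_\mu G(\mu+i\eta)Z'_\mu\big).
\]
From \eqref{eq_est3}, \eqref{eq_G}, \eqref{eq_Poisson} and \eqref{eq_est1} we get
\[
\int_\R\big\|Z_\mu G(\mu+i\eta)q_\mu^{1/2}\big\|_2^2\,\d\mu
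\leq C\int p_\eta*q\ \d\nu\leq C'\int q\,\d\nu ,
\]
and the same bound holds for $q_\mu^{1/2}G(\mu+i\eta)Z_\mu$. By (V) these two functions
converge weakly in $L^2$ to $B_2$ and $B_1$. Since $Z'q^{-1/2}\in L^2(\R)$, we can pass to
the limit in the second integral of \eqref{eq_sum}, whose numerator becomes
$\re\tau(Z'GZ+ZGZ')$.

We now split $\sigma$ into $\sigma_\s$ and $\sigma-\sigma_\s$. The first part is computed by
\eqref{eq_surface}. By \eqref{eq_scatt}, the second part produces the first term on the
right-hand side of \eqref{eq_delay}. Altogether,
\begin{equation}\label{eq_almost}
\tau\big(f'_zG(z)\big)=\T\big((H-z)^{-1}P_\s\big)
+\frac1{2\pi i}\int_\R\frac{\tau(U^*U')}{\lambda-z}\,\d\lambda .
\end{equation}
The potential $V=0$ is regular, since then $\d\nu=\rho\,\d x$, and for it one has
$G(z)=m_z$, $P_\s=0$ and $U=\e^{-2i\theta}$. We subtract the corresponding equality from
\eqref{eq_almost}. On the right-hand side we use
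$\tau(S^*S')=\tau(U^*U')+2i\tau(\theta'_\lambda)$. On the left-hand side, with
$Q:=V-VG(z)V$, the resolvent identity and the equality $f'm^2=m'$ give
\[
\tau\big(f'_z(G(z)-m_z)\big)=-\tau(f'_zm_zQm_z)=-\tau(m'_zQ)
=\T\big((H-z)^{-1}-(H_0-z)^{-1}\big).
\]
This proves \eqref{eq_local} for $\varphi(\lambda)=(\lambda-z)^{-1}$. Expanding at $z=\infty$
we obtain it for all polynomials, and $\varphi=1$ gives \eqref{eq_Lev}.
\end{proof}

In other words, $W_-$ is a Fredholm element of $\NN$ in the sense of Breuer \cite{Br}, and
its index is $\wn(S)$. The left-hand side of \eqref{eq_local} defines the surface density of
states, which is therefore a compactly supported finite signed measure. Note that Sections
\ref{sec_I} and \ref{sec_II} apply without change to any self-adjoint $V\in\M$, for example
to random hopping terms along the surface.

\begin{remark}\label{rem_constant}
In the half-space some threshold condition is necessary. Let $V$ be a constant $v$, and
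write $\lambda-h=2\cos k$ on the open channels. Then
$S=(1-v\e^{ik})(1-v\e^{-ik})^{-1}$, and $V$ is regular if and only if $|v|\neq1$. For
$|v|<1$ both sides of \eqref{eq_Lev} vanish, and for $|v|>1$ both are equal to $-1$. For
$v=1$ one has $P_\s=0$, whereas $S=-\e^{ik}$ makes half a turn in each channel and jumps at
the threshold $k=0$.
\end{remark}

\section{The random case}\label{sec_random}

In this section all geometries are allowed again, and regularity is not assumed. In the
example of Remark \ref{rem_constant} with $|v|>1$, the surface states are absolutely
continuous and their energies fill the interval $[-2d,2d]+v+v^{-1}$, which may overlap $\B$.
We shall see that an arbitrarily small amount of disorder removes all such states from $\B$.

Let $\EE_n$ and $\Var_n$ denote the conditional expectation and the conditional variance
given the variables $V(k)$, $k\neq n$. We set $s_n:=\Var_nV(n)$. For an open interval
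$I\subset(-2d,2d)$ let $\Pi:=1_I(h)$. For $\im z>0$ let $w(z)\in\M$ be the operator of
multiplication by the stationary function
\[
w_n(z):=\min\bigg\{1,\ \frac{s_n\,|(\Pi G(z))_{nn}|^2}{2\big(1+2M|G_{nn}(z)|\big)^2}\bigg\}.
\]
The next statement bounds the whole Green function, with this weight, by its part with
momenta in the range of $\Pi$. Its proof uses the dependence of $G$ on one variable at a time,
in the spirit of the decoupling arguments of \cite{AM}.

\begin{proposition}\label{prop_resample}
For every stationary potential and for $\im z>0$ one has
\[
\big\|w(z)^{1/2}G(z)\big\|_2\leq\big\|\Pi G(z)\big\|_2 .
\]
\end{proposition}

\begin{proof}
Fix $n\in\Z^d$ and write $G$ for $G(z)$. One has $G_{nn}\neq0$ because $\im G_{nn}>0$. By the
formula for rank one perturbations, none of the quantities
\[
\beta:=V(n)-\frac1{G_{nn}},\qquad \gamma:=\frac{G_{n0}}{G_{nn}},\qquad
\frac{G\delta_n}{G_{nn}},\qquad G\delta_0-\gamma\,G\delta_n
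\]
depends on $V(n)$. Hence
\[
G_{n0}=\frac{\gamma}{V(n)-\beta},\qquad (\Pi G)_{n0}=\kappa\,G_{n0}+\xi ,
\]
where $\kappa:=(\Pi G)_{nn}/G_{nn}$ and $\xi$ do not depend on $V(n)$ either.

Let $u,u'$ be two independent copies of $V(n)$ under its conditional law, and let $\EE_{u,u'}$
be the corresponding expectation. We have $|u'-\beta|\leq M+|\beta|$, and the mean of
$|u-u'|^2$ over $u'$ is at least $s_n$. Therefore
\[
\Var_n\frac1{V(n)-\beta}=\frac12\,\EE_{u,u'}\frac{|u-u'|^2}{|u-\beta|^2\,|u'-\beta|^2}
\geq\frac{s_n}{2(M+|\beta|)^2}\ \EE_n\frac1{|V(n)-\beta|^2}.
\]
It follows that
\[
\EE_n|(\Pi G)_{n0}|^2\geq|\kappa|^2\Var_nG_{n0}
\geq\EE_n\bigg[\frac{s_n|\kappa|^2}{2(M+|\beta|)^2}\,|G_{n0}|^2\bigg]
\geq\EE_n\big[w_n(z)|G_{n0}|^2\big],
\]
where the last step uses $|G_{nn}|(M+|\beta|)\leq1+2M|G_{nn}|$. It remains to take the
expectation and to sum over $n$.
\end{proof}

Let $P_{\rm ac}(H)$ be the projection on the absolutely continuous subspace of $H$.

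\begin{theorem}\label{thm_complete}
Let $d\geq1$, consider the half-space or any codimension $c\geq1$, and let $V$ be a stationary
potential.
\begin{enumerate}
\item[(i)] If $s_0>0$ almost surely, then almost surely
\[
W_\pm W_\pm^*=1_\B(H)\,P_{\rm ac}(H).
\]
This applies to every bounded and non-constant independent identically distributed potential.
\item[(ii)] If the conditional law of $V(0)$ given the other variables is almost surely
absolutely continuous, then almost surely
\[
W_\pm W_\pm^*=1_\B(H),\qquad\text{that is}\qquad P_\s=1_{\R\setminus\B}(H).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The interior of $\B$ is covered by countably many open intervals $\Lambda$, for each of which
there is a non-empty open interval $I\subset(-2d,2d)$ such that $\Gamma>0$ on the closure of
$\Lambda-I$. We fix such a pair. By continuity, $\Pi\leq C\im f_{\lambda+i\eta}$ for
$\lambda\in\Lambda$ and small $\eta>0$. By \eqref{eq_G} we then have, with $z=\lambda+i\eta$,
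\begin{equation}\label{eq_open}
|(\Pi G(z))_{00}|^2\leq\|\Pi G(z)\delta_0\|^2\leq C\im G_{00}(z).
\end{equation}

For every $\omega$, the functions $G_{00}(z)$ and $(\Pi G(z))_{00}$ are Borel transforms of
finite complex measures, with total masses $1$ and $\tau(\Pi)>0$. They are thus of bounded
type and do not vanish identically. Consequently they have finite and non-zero boundary values
at almost every $\lambda$.

(i) By Fubini's theorem, almost every $\lambda\in\Lambda$ has the following three properties.
The conclusion of Lemma \ref{lem_bv} holds. The quantity $\tau(\im G(\lambda+i\eta))$ remains
bounded as $\eta\searrow0$. Almost surely, $G_{00}(\lambda+i0)$ exists and
$w_0(\lambda+i\eta)$ has a limit $w_0(\lambda)>0$.

We fix such a $\lambda$. By Proposition \ref{prop_resample} and \eqref{eq_open}, the operators
$w(z)^{1/2}G(z)w(z)^{1/2}$ remain bounded in $L^2(\M)$ as $\eta\searrow0$. They converge in
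measure to $w(\lambda)^{1/2}G(\lambda)w(\lambda)^{1/2}$, so that their traces converge by (V).
Taking imaginary parts and using \eqref{eq_Ward} we obtain
\[
\lim_{\eta\searrow0}\EE\big[w_0(z)\im G_{00}(z)\big]
=\big\|ZG\,w(\lambda)^{1/2}\big\|_2^2=\EE\big[w_0(\lambda)\,\|(ZG)\delta_0\|^2\big]<\infty .
\]
By Fatou's lemma,
\begin{equation}\label{eq_noloss}
\EE\Big[w_0(\lambda)\big(\im G_{00}(\lambda+i0)-\|(ZG)\delta_0\|^2\big)\Big]\leq0 .
\end{equation}

Now $\pi^{-1}\im G_{00}(\lambda+i0)$ is the density of the absolutely continuous part of the
spectral measure of $\iota\delta_0$ for $H$. By \eqref{eq_stat},
$\pi^{-1}\|(ZG)\delta_0\|^2$ is the density of the spectral measure of
$(1-P_\s)\iota\delta_0$. Their difference is the absolutely continuous density for
$P_\s\iota\delta_0$, and is thus non-negative for almost all $(\lambda,\omega)$. Since
$w_0(\lambda)>0$, it vanishes by \eqref{eq_noloss}.

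We have shown that $1_\B(H)P_{\rm ac}(H)P_\s\iota\delta_0=0$ almost surely. By covariance the
same holds for every $\iota\delta_n$, and by cyclicity $1_\B(H)P_{\rm ac}(H)P_\s=0$. As
$W_\pm W_\pm^*\leq1_\B(H)P_{\rm ac}(H)$, this proves (i).

(ii) Here $s_0>0$ almost surely, and it remains to exclude singular spectrum in $\B$. For
independent variables in the half-space this is the theorem of \cite{JL1}, and we recall the
argument. The function $\beta(z):=V(0)-1/G_{00}(z)$ does not depend on $V(0)$. Let
$\mathcal Z$ be the set of $\lambda\in\B$ at which $\beta(\lambda+i0)$ does not exist as a
finite non-real number. By \eqref{eq_open} one has $\im G_{00}(\lambda+i0)>0$ for almost every
$\lambda\in\B$, so $\mathcal Z$ has Lebesgue measure zero. On $\B\setminus\mathcal Z$ the
boundary value of $G_{00}$ is finite. Hence the singular part in $\B$ of the spectral measure
of $\iota\delta_0$ is carried by $\mathcal Z$.

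The integral of this spectral measure over all real values of $V(0)$ is the Lebesgue measure
\cite{SW}. Since $\mathcal Z$ does not depend on $V(0)$, it receives no mass for almost every
value of $V(0)$, and therefore almost surely. We conclude again by covariance and cyclicity.
\end{proof}

In case (ii), every state with energy in $\B$ leaves every neighbourhood of the surface of
finite thickness as $t\to\pm\infty$. Combining Theorems \ref{thm_Lev} and \ref{thm_complete}
we finally get:

\begin{corollary}
Consider the half-space or a codimension $c\geq3$. Let $V$ be regular and satisfy the
assumption of Theorem \ref{thm_complete}.(ii). Then
\[
\wn(S)=-\T\big(1_{\R\setminus\B}(H)\big).
\]
On $\B$ the surface density of states is absolutely continuous, with density
$\frac1{2\pi i}\tau\big(S(\lambda)^*S'(\lambda)\big)$.
\end{corollary}

\begin{remark}
Let the variables $V(n)$ be independent and uniformly distributed on an interval. Theorem
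\ref{thm_complete}.(ii) then holds for every interval. The corollary holds for every interval
if $c\geq5$. By Lemma \ref{lem_generic}, in the half-space and for $c=3,4$ it holds for every
length of the interval and almost every position of its centre.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} M. Aizenman, S. Molchanov, \emph{Localization at large disorder and at extreme
energies: an elementary derivation}, Comm. Math. Phys. 157 (1993), 245--278.

\bibitem{ACLR} A. Alexander, A. Carey, G. Levitina, A. Rennie, \emph{Analytic spectral flow
formula for unitaries and Levinson's theorem}, arXiv:2604.22451.

\bibitem{AR} A. Alexander, A. Rennie, \emph{Levinson's theorem as an index pairing},
arXiv:2304.04905.

\bibitem{APRR} V. Austen, D. Parra, A. Rennie, S. Richard, \emph{Topological Levinson's
theorem in presence of embedded thresholds and discontinuities of the scattering matrix},
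arXiv:2403.17617.

\bibitem{Br} M. Breuer, \emph{Fredholm theories in von Neumann algebras I}, Math. Ann. 178
(1968), 243--254.

\bibitem{CS} A. Chahrour, J. Sahbani, \emph{On the spectral and scattering theory of the
Schr\"odinger operator with surface potential}, Rev. Math. Phys. 12 (2000), 561--573.

\bibitem{DS} E. B. Davies, B. Simon, \emph{Scattering theory for systems with different
spatial asymptotics on the left and right}, Comm. Math. Phys. 63 (1978), 277--301.

\bibitem{EKSS} H. Englisch, W. Kirsch, M. Schr\"oder, B. Simon, \emph{Random Hamiltonians
ergodic in all but one direction}, Comm. Math. Phys. 128 (1990), 613--625.

\bibitem{FaK} T. Fack, H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable
operators}, Pacific J. Math. 123 (1986), 269--300.

\bibitem{FuK} B. Fuglede, R. V. Kadison, \emph{Determinant theory in finite factors}, Ann. of
Math. 55 (1952), 520--530.

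\bibitem{IR} H. Inoue, S. Richard, \emph{Index theorems for Fredholm, semi-Fredholm, and
almost periodic operators: all in one example}, J. Noncommut. Geom. 13 (2019).

\bibitem{JL1} V. Jak\v si\'c, Y. Last, \emph{Corrugated surfaces and a.c. spectrum}, Rev.
Math. Phys. 12 (2000), 1465--1503.

\bibitem{JL2} V. Jak\v si\'c, Y. Last, \emph{Surface states and spectra}, Comm. Math. Phys.
218 (2001), 459--477.

\bibitem{KR} J. Kellendonk, S. Richard, \emph{A topological version of Levinson's theorem},
arXiv:math-ph/0504052.

\bibitem{KMS} V. Kostrykin, K. A. Makarov, A. Skripka, \emph{The Birman--Schwinger principle
in von Neumann algebras of finite type}, J. Funct. Anal. 247 (2007), 492--508.

\bibitem{KS} V. Kostrykin, R. Schrader, \emph{Regularity of the surface density of states},
J. Funct. Anal. 187 (2001), 227--246.

\bibitem{N} E. Nelson, \emph{Notes on non-commutative integration}, J. Funct. Anal. 15
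(1974), 103--116.

\bibitem{NRT} H. S. Nguyen, S. Richard, R. Tiedra de Aldecoa, \emph{Discrete Laplacian in a
half-space with a periodic surface potential I: Resolvent expansions, scattering matrix, and
wave operators}, Math. Nachr. 295 (2022).

\bibitem{R} S. Richard, \emph{Levinson's theorem: an index theorem in scattering theory},
Oper. Theory Adv. Appl. 254, Birkh\"auser, 2016, 149--203.

\bibitem{SB} H. Schulz-Baldes, \emph{The density of surface states as the total time delay},
Lett. Math. Phys. 106 (2016), 485--507.

\bibitem{SW} B. Simon, T. Wolff, \emph{Singular continuous spectrum under rank one
perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. 39 (1986),
75--90.

\end{thebibliography}

\end{document}
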